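\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
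\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Franchetta conjecture for powers in genus 11]{On the generalized Franchetta conjecture for powers of genus 11 K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Franchetta conjecture predicts that generically defined cycles on the $n$-th power of a polarized K3 surface are detected by cohomology. In genus $11$, Lu proved the case $n=1$. We prove it in genus $11$ for $n\le4$ and in every codimension. It then also holds for Hilbert schemes and moduli spaces of stable sheaves of dimension at most eight. The proof combines Mukai's program with the intersection theory of double and triple covers of the line.
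\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$, and Chow groups have rational coefficients. Let $(S,H)$ be a polarized K3 surface, and let $o_S\in\CH^2(S)$ be its Beauville--Voisin class \cite{BV}. The pullbacks of $H$, $o_S$ and the diagonal $\Delta_S$ generate the \emph{tautological ring} $R^*(S^n)\subset\CH^*(S^n)$. We use two properties of these rings.
\begin{enumerate}
\item They are stable under pushforward along projections and diagonal embeddings, by the relations of \cite{BV}.
\item The ring $R^*(S^n)$ injects into cohomology if $n\le 2t+1$, where $t\ge2$ is the rank of the transcendental lattice \cite[Proposition 2.2]{Voi08}.
\end{enumerate}

For $g\ge3$, let $\cF_g'$ be the moduli space of primitively polarized K3 surfaces of genus $g$ without nontrivial automorphisms. Write $\cS\to\cF_g'$ for the universal surface and $\cS^n$ for its $n$-th fiber power.

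\begin{conjecture}[Generalized Franchetta Conjecture]\label{conj}
For $n\ge1$ and every closed point $b\in\cF_g'$, the cycle class map is injective on the image of $\CH^*(\cS^n)\to\CH^*(S_b^n)$.
\end{conjecture}

The case $n=1$ is O'Grady's question \cite{OG}. It was settled by Pavic--Shen--Yin \cite{PSY} for $g\le10$ and $g=12,13,16,18,20$, by Fu--Laterveer \cite{FL} for $g=14$, and by Lu \cite{Lu25} for $g=11$. Lu \cite{Lu26} later proved it whenever $\cS$ is rationally connected. This adds $g=22$ and, by work of Meng \cite{Men}, $g=21$.

The question for powers is due to Fu--Laterveer--Vial \cite{FLV1}; see also \cite[Conjecture 4.1]{MSY}. They proved the case $n=2$ for all $g\le12$ except $g=11$. They also treated some higher powers in very small genus, up to $n=5$ for quartics. Their method needs a Mukai model, and none is known in genus $11$. The arguments of \cite{Lu25,Lu26} avoid Mukai models, but they rest on the Bloch--Srinivas theorem for cycles of codimension two. Our main result treats all codimensions on the first four powers.

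\begin{theorem}\label{main}
Let $g=11$ and $n\le4$. For every closed point $b\in\cF_{11}'$, the image of $\CH^*(\cS^n)\to\CH^*(S_b^n)$ is $R^*(S_b^n)$. In particular, Conjecture \ref{conj} holds for $g=11$ and $n\le4$.
\end{theorem}

For $n=1$ this gives a new proof of the main theorem of \cite{Lu25}. A smooth projective family is said to have the \emph{Franchetta property} if it satisfies the conclusion of Conjecture \ref{conj}.

\begin{corollary}\label{cor}
Over a dense open subset of $\cF_{11}'$, consider a fiber product of smooth projective relative moduli spaces of stable sheaves with primitive Mukai vectors. If its relative dimension is at most $8$, it has the Franchetta property. This applies to $S^{[2]}$, $S^{[3]}$, $S^{[4]}$ and $S^{[2]}\times S^{[2]}$.
\end{corollary}

Like \cite{Lu25}, we start from the following theorem.

\begin{theorem}[Mukai \cite{Muk}]\label{mukai}
Let $\cP\to\cF_{11}'$ parametrize pairs $(S,C)$ with $C\in|H|$. The map $\cP\dashrightarrow\cM_{11}$ that forgets $S$ is birational.
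\end{theorem}

We apply it to singular curves. By Ciliberto--Knutsen \cite{CK}, the system $|H|$ contains a four-dimensional family of four-nodal curves with trigonal normalization. Any four points of $S$ lie on a curve in the closure of this family. Such a curve determines $S$, so we can study cycles on $\cS^4$ on a space of pointed covers of $\PP^1$. There the marked points impose independent linear conditions. Most of the work concerns the degenerate members of the family, which we classify by a transversality theorem.

Nodal curves were used with Theorem \ref{mukai} by Farkas--Verra \cite{FV} and Barros \cite{Bar} to study the birational geometry of $\cS^n$. Our treatment of covers follows ideas of Bolognesi--Vistoli \cite{BoV} and Canning--Larson \cite{CL}.

We do not settle any case with $n\ge5$. The bound $4$ is the dimension of the trigonal family. A natural next goal is the range $n\le8$, since $\cS^n$ has nonnegative Kodaira dimension for $n\ge9$ \cite{Bar}.

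Section \ref{sec2} constructs a complete family of curves and stratifies it (Theorem \ref{strata}). Section \ref{sec3} finds generators for the Chow groups of the pointed strata (Theorem \ref{generation}). Section \ref{sec4} pushes these generators forward to $S^n$ and proves Theorem \ref{main}.

\section{Connection with singular trigonal curves}\label{sec2}

Let $B\subset\cF_{11}'$ be a dense open subset, which we shrink finitely many times, and put $K=\CC(B)$. A constructible property that holds for all fibers with $\Pic S=\ZZ H$ holds over $B$ after shrinking. We may therefore assume $\Pic S=\ZZ H$ when checking such properties. In particular, every curve in $|H|$ is integral.

Chow groups of quotient stacks are those of \cite{EG}. We pass freely to gerbes banded by finite groups, since this does not change rational Chow groups.

The \'etaleness in the next proof was already observed in \cite[Section 2]{Lu25}.

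\begin{lemma}\label{torelli}
After shrinking $B$, the following hold.
\begin{enumerate}
\item $H^i(S,T_S(-H))=0$ for all $i$ and every fiber $S$.
\item If $(S,C),(S',C')\in\cP_B$ and $\alpha:C\to C'$ is an isomorphism, then $(S,C)=(S',C')$ and $\alpha$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The map of Theorem \ref{mukai} is generically \'etale. By \cite[Section 5]{Bea}, this means that $H^1$ and $H^2$ of $T_S(-H)$ vanish for general $S$. The vanishing of $H^0$ is clear. This proves (1).

Let $\cM$ be the smooth stack of integral curves of arithmetic genus $11$ with planar singularities. Deformations of $(S,C)$ are governed by the complex $[T_S\to\cO_C(C)]$, and those of $C$ by $[T_S|_C\to\cO_C(C)]$. By (1), the two complexes have the same hypercohomology. Hence $\cP_B\to\cM$ is \'etale.

Thus $\cP_B\times_\cM\cP_B$ is separated and \'etale over $\cP_B$ under both projections. The diagonal is a connected component of it. Every component dominates both factors, so it meets the diagonal by Theorem \ref{mukai}. Therefore the diagonal is the only component, which is (2).
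\end{proof}

Let $M\to B$ be the moduli space of stable sheaves with Mukai vector $(2,H,5)$. Its fibers are K3 surfaces, and each is a fine moduli space derived equivalent to $S$; see \cite[Chapters 10 and 16]{Huy}.

Recall that a stable sheaf satisfies $v^2\ge-2$. Applied to $E^{\vee\vee}$, this shows that every $E\in M$ is locally free. A nonsplit extension of $E$ by $\cO_S$ would be stable with $v^2=-16$, so $H^1(E)=0$. Hence $h^0(E)=c_2(E)=7$. A universal bundle $\cE$ exists on the $\mu_7$-gerbe over $M$ obtained by trivializing $\det H^0(E)$.

Let $\cG\to M$ be the Grassmann bundle of planes $U\subset H^0(E)$. It has relative dimension $12$ over $B$. For $(E,U)\in\cG$, let
\[\mu:U\otimes\cO_S\longrightarrow E\]
be the evaluation map. By stability, every nonzero section of $E$ has isolated zeros. It follows that $\mu$ is injective and that $\det\mu$ defines a curve $C\in|H|$. The \emph{base scheme} of $U$ is the zero scheme of $\mu$.

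Let $P$ be the projective line of lines in $U$. Let $D\subset S\times P$ be the zero scheme of the universal section of $E\boxtimes\cO(1)$. It is finite of degree $7$ over $P$. Away from the base scheme it maps isomorphically to $C$, so it defines a nonconstant map $\varphi:C\dashrightarrow P$. Put $A=\operatorname{coker}(E^\vee\to U^\vee\otimes\cO_S)$. The Koszul complex of $D$ gives
\begin{equation}\label{koszul}
R\pr_{S*}\cO_D=\cO_C,\qquad R\pr_{S*}\cO_D(1)=A.
\end{equation}
The sheaf $A$ is torsion-free on $C$, so it is the $\cO_C$-module generated by $U^\vee$ in the generic stalk of $\varphi^*\cO(1)$. Consequently $(S,C,\varphi)$ determines $(E,U)$.

\begin{proposition}\label{four}
The base scheme has length at most $4$. The curves $C$ arising from pairs with a base scheme of length $4$ fill a subset of $|H|$ of dimension at least $4$.
\end{proposition}

\begin{proof}
We use the method of Lazarsfeld \cite{Laz}. A rank $r$ locally free subsheaf $F\subset\cO_S^{\oplus r}$ with $c_1(F)=-H$ and $H^0(F)=0$ is stable. Indeed, a destabilizing reflexive subsheaf would have $c_1\ge0$, and such a subsheaf of a trivial bundle is trivial.

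Let $c$ be the length of the base scheme, and consider the complex
\[\textstyle\bigwedge^2E^\vee\longrightarrow E^\vee\otimes U^\vee\longrightarrow\Sym^2U^\vee\otimes\cO_S.\]
The first map vanishes exactly on the base scheme. Its cokernel $G$ is therefore torsion-free and has colength $c$ in $F=G^{\vee\vee}$. The second map embeds $F$ in $\Sym^2U^\vee\otimes\cO_S$. A nonzero section of $F$ would give a quadratic equation for $\varphi$ with constant coefficients, so $H^0(F)=0$. Thus $F$ is stable, with Mukai vector
\[2(2,-H,5)-(1,-H,11)+(0,0,c)=(3,-H,c-1).\]
The inequality $20-6(c-1)\ge-2$ gives $c\le4$.

By \cite[Theorem 0.1]{CK}, with $p=11$, $\delta=4$ and $k=3$, the system $|H|$ on a general $S$ contains a four-dimensional family of four-nodal curves whose normalizations carry a $g^1_3$. The pushforward of the degree three line bundle to such a curve is a torsion-free sheaf $A'$ of degree $7$. Let $A\subset A'$ be the subsheaf generated by the pencil.

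The kernel of $\cO_S^{\oplus2}\to A$ is stable with $v^2=4\deg A-28$. Hence $A=A'$, and the dual of the kernel lies in $M$. Since $A'$ has two-dimensional fibers at the nodes, $\mu$ vanishes at all four of them.
\end{proof}

Define
\[\Sigma=\{(E,U,Y)\in\cG\times_B\cS^{[4]}\mid\mu|_Y=0\}.\]
This is the zero scheme of a section of the rank $16$ bundle $U^\vee\otimes\cE^{[4]}$, where $\cE^{[4]}$ has fibers $H^0(E|_Y)$. By Proposition \ref{four}, $Y$ is always the whole base scheme.

We study $\Sigma$ through the jets of $\mu$. Put $\Lambda=\CC[u,v]/(u,v)^{10}$, and let $\Conf_\ell\subset\cS_B^\ell$ be the complement of the diagonals. Taking jets at $\ell$ distinct points gives a morphism
\[j:\cG\times_B\Conf_\ell\longrightarrow\cJ_\ell:=\big[\Hom(\CC^2,\Lambda^{\oplus2})^\ell\big/\big((\Aut\Lambda\ltimes\GL_2(\Lambda))^\ell\times\GL_2\big)\big].\]

\begin{proposition}\label{transversal}
The morphism $j$ is smooth.
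\end{proposition}

\begin{proof}
Source and target are smooth, so it suffices to lift first order deformations. Let $\mathrm{At}(E)$ be the sheaf of first order differential operators on $E$ with scalar symbol. The first order deformations of $(S,E,\mu)$ form the group $\mathbb H^1$ of the complex
\[\mathrm{At}(E)\longrightarrow U^\vee\otimes E,\qquad\partial\longmapsto\partial\circ\mu.\]
Let $N$ be its kernel and $Q$ its cokernel. The stalk $Q_y$ classifies first order deformations of the germ at $y$.

The map is surjective off $C$. Near a general point of $C$ we can write $\mu=\left(\begin{smallmatrix}1&v\\0&u\end{smallmatrix}\right)$, where $u,v$ are local coordinates because $\varphi$ is nonconstant. The map is surjective there too, so $Q$ has finite support.

The symbol embeds $N$ in $T_S$. For a section $\xi$ of $T_S(-C)$, the operator $\mu\circ\xi\circ\mu^{-1}$ is regular and lies in $N$. Hence $T_S(-C)\subset N\subset T_S$, and Lemma \ref{torelli}(1) gives $H^2(N)=0$.

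It follows that $\mathbb H^1\to H^0(Q)=\bigoplus_yQ_y$ is surjective. So any deformations of the germs at $y_1,\dots,y_\ell$ are isomorphic to those induced by a global deformation. We deform the points $y_i$ by means of these local isomorphisms.
\end{proof}

Let $\nu=(\nu_1,\dots,\nu_\ell)$ be a partition of $4$. Let $\Hilb_\nu$ be the variety of tuples of ideals $I_i\subset\Lambda$ of colength $\nu_i$. It is irreducible of dimension $4-\ell$ \cite{Bri}. Let $\cL_\nu\to\cJ_\ell$ parametrize such ideals together with jets whose entries lie in the $I_i$. It is the quotient of a vector bundle over $\Hilb_\nu$ by the group above. Set
\[\Sigma_\nu=(\cG\times_B\Conf_\ell)\times_{\cJ_\ell}\cL_\nu.\]
This parametrizes the points of $\Sigma$ with a decomposition $Y=Y_1\sqcup\dots\sqcup Y_\ell$, where $Y_i$ has length $\nu_i$ and support $y_i$.

By Proposition \ref{transversal}, the morphism $\Sigma_\nu\to\cL_\nu$ is smooth, and
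\[\dim\Sigma_\nu=19+12+2\ell+(4-\ell)-16=19+\ell.\]
In particular $\Sigma_K$ has the expected dimension $4$. Moreover, we can remove the preimage of any given substack of $\cL_\nu$ of codimension greater than $\ell$ by shrinking $B$.

Suppose that $I_i$ has two generators, and let $\fm$ be the maximal ideal at $y_i$. Then $\mu$ gives a $2\times2\times2$ tensor in $U^\vee\otimes E_{y_i}\otimes I_i/\fm I_i$. The entries of $\mu$ generate $I_i$, so the tensor has rank two with respect to the last factor. We say that $y_i$ has \emph{type a} if the rank with respect to $U^\vee$ is one, and \emph{type b} if the rank with respect to $E_{y_i}$ is one. These two types exclude each other. If all three ranks are two, we call $y_i$ \emph{ordinary}.

\begin{theorem}\label{strata}
After shrinking $B$, each point of $\Sigma_\nu$ falls under one of the following cases. All points $y_i$ that are not mentioned are ordinary.
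\begin{itemize}
\item[I.] $Y$ is a local complete intersection.
\item[IIa, IIb.] $\ell\ge3$, and one reduced point of $Y$ has type a, respectively b.
\item[IIIa, IIIb.] $\nu=(2,1,1)$, and $y_1$ has type a, respectively b.
\item[IV.] $\nu=(3,1)$ and $I_1=\fm^2$.
\end{itemize}
Fixing the case, the isomorphism types of the $Y_i$, and the index of the nonordinary point defines a stratum $X\subset\Sigma_\nu$. It is the preimage of a smooth irreducible locally closed substack $\cL_X\subset\cL_\nu$. One stratum is open, and the others are closed and pairwise disjoint. Nonempty strata in cases III and IV have dimension $19$.
\end{theorem}

\begin{proof}
Up to a change of coordinates, the noncurvilinear ideals of colength at most $4$ are $\fm^2$, $(u^2,v^2)$ and $(u^2,uv,v^3)$. Their orbits have codimension $2$, $1$ and $2$ in the punctual Hilbert schemes, while $\ell=2$, $1$ and $1$ respectively. So the last one does not occur.

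Types a and b each have codimension $3$ in the space of tensors. Hence they occur at no more than one point, and only if $\ell\ge3$. This gives the list and the dimensions. The open stratum is case I with $Y$ curvilinear. Any further degeneration of one of the other strata is absent from the list, so those strata are closed.
\end{proof}

\section{Covers of the line and the tautological generation of $\CH_*(\Sigma_{\nu,r})$}\label{sec3}

Let $\Sigma_{\nu,r}\to\Sigma_\nu$ parametrize $r$ distinct points $x_1,\dots,x_r\in C\setminus Y$. It is flat over $\cL_\nu$. We call a Chow class or a vector bundle \emph{local} if it is pulled back from $\cL_\nu$, or from $\cL_X$ when we work over a stratum $X$. Let $\zeta_i$ be the first Chern class of $\varphi^*\cO(1)$ at $x_i$. We write $H^\bullet(-)$ for the class of fiberwise cohomology in the Grothendieck group of the base.

\begin{theorem}\label{generation}
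For $r\le4$, the group $\CH_*((\Sigma_{\nu,r})_K)$ is spanned by products of a local class with a polynomial in the classes $\zeta_i$, $c_1(\cE_{x_i})$ and the Chern classes of $H^\bullet(S,E^\vee)$ and $H^\bullet(S,\det E^\vee)$.
\end{theorem}

We begin with a general statement on covers. Let $\cD$ be a smooth irreducible quotient stack with a $\PP^1$-fibration $P\to\cD$. After passing to a $\mu_2$-gerbe, $P$ is the projectivization of a bundle with trivial determinant. Let $Z\to\cD$ be finite and flat of degree $m$, with a morphism $Z\to P$ over $\cD$.

Let $\cH\to\cD$ be the stack of integral Gorenstein curves $\Gamma$ of arithmetic genus $h\ge2$, with a finite map $\rho:\Gamma\to P$ of degree $k$ and a closed embedding $Z\hookrightarrow\Gamma$ over $P$. Let $\cD^+\to\cD$ be the stack of line bundles on $Z$. It is a smooth irreducible quotient stack of relative dimension $-m$. The bundle $\omega_{\Gamma/P}|_Z$ defines a morphism $\cH\to\cD^+$.

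\begin{lemma}\label{covers}
Suppose that $k=3$ and $m\le h+7$, or that $k=2$ and $m\le2h+5$. If $\cH$ is nonempty, it is smooth and irreducible of dimension $\dim\cD+2h+2k-2$. Its Chow ring is generated by pullbacks from $\cD^+$ and the Chern classes of $H^\bullet(\Gamma,\cO)$ and $H^\bullet(\Gamma,\rho^*\cO(1))$.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle on $\Gamma$ with $\deg L-m>2h-2$. Then $H^1(L\otimes I_Z)=0$ by duality, so $H^0(L)\to H^0(L|_Z)$ is onto. The hypotheses say that this applies in degree $3h+6$ if $k=3$, and in degree $4h+4$ if $k=2$. Note also that the two classes $H^\bullet$ in the statement determine the class of $\rho_*\cO_\Gamma$ in the Grothendieck group of $P$.

Suppose $k=3$. By \cite{Mir,CE}, a Gorenstein triple cover is equivalent to a rank two bundle $V$ on $P$ with a nowhere vanishing section $f$ of $\Sym^3V\otimes\det V^\vee$. Here $V^\vee=\rho_*\cO_\Gamma/\cO_P$, the curve $\Gamma$ is the divisor $f=0$ in the ruled surface $F=\operatorname{Proj}\Sym V$, and $\cO_F(1)|_\Gamma=\omega_{\Gamma/P}$. The bundle $V$ has degree $h+2$, and it is globally generated because $H^0(V^\vee)=0$. We build $\cH$ over $\cD^+$ in three steps.
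\begin{enumerate}
\item Choose $V$. It is canonically the cokernel of a map $V_1\otimes\cO(-1)\to V_0\otimes\cO$, where $V_i=H^0(V(-i))$. These maps form an open substack of a vector bundle over $\cD^+\times B\GL(V_0)\times B\GL(V_1)$. The relative dimension over $\cD^+$ is $-4$.
\item Choose the embedding $Z\hookrightarrow F$, as a map from $V|_Z$ onto the given line bundle on $Z$. These maps form an open substack of a vector bundle of rank $2m$.
\item Choose $f$ vanishing on $Z$. The bundle $\cO_F(\Gamma)$ has degree $3h+6$ on $\Gamma$, and $\cO_F$ has no higher cohomology. So $\cO_F(\Gamma)$ has $2h+8$ sections and no higher cohomology, and $Z$ imposes independent conditions on it. Over the open substack where these properties hold, $f$ varies in a vector bundle of rank $2h+8-m$.
\end{enumerate}
The stack $\cH$ is open in the last bundle. Its dimension is $\dim\cD+2h+4$, and its Chow ring is generated over that of $\cD^+$ by the Chern classes of $V_0$ and $V_1$. This proves the case $k=3$.

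Suppose $k=2$. Put $N^\vee=\rho_*\cO_\Gamma/\cO_P$, so that $\deg N=h+1$. The splittings of $\rho_*\cO_\Gamma\to N^\vee$ form a vector bundle of rank $h+2$ over $\cH$, with the trace-free splitting as origin. A splitting presents $\Gamma$ as a curve $w^2+\alpha w+\beta=0$ in the total space of $N$.

We build this vector bundle over $\cD$ by choosing first $N$, then $w|_Z\in H^0(Z,N)$, and then $(\alpha,\beta)$ so that the equation holds on $Z$. We have
\[H^0(N)w\oplus H^0(N^2)=H^0(\Gamma,\rho^*N^2),\]
so the last choice is an affine bundle of rank $3h+5-m$ over an open substack. The assertions follow as before.
\end{proof}

To each point of a stratum $X$ we now attach a partial normalization $\epsilon:\Gamma\to C$. It is an isomorphism outside $Y$, and $\varphi$ extends to a morphism $\rho:\Gamma\to P$.
\begin{itemize}
\item In cases I and II, we take the closure of the graph of $\varphi$ near each ordinary point. Near a nonordinary point we take the blowup of $C$ at that point.
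\item In cases III and IV, we normalize $C$ at all points of $Y$.
\end{itemize}
The degree $k$ of $\rho$ is $7$ minus the total length, at the points of $Y$, of the zero scheme of a general section in $U$. The next three lemmas describe $\Gamma$ locally. Their constructions also show that the curves $\Gamma$ form a flat family over $X$.

\begin{lemma}\label{ordinary}
Let $y_i$ be ordinary, in case I or II. Near $y_i$ the following hold.
\begin{enumerate}
\item The curve $\Gamma$ is Gorenstein, and $Z_i=\Gamma\cap(Y_i\times P)$ is a relative divisor of degree $2$ over $Y_i$. A general section in $U$ has zero scheme $Y_i$.
\item $\cO_C$ is the preimage of $\cO_{Y_i}\subset\cO_{Z_i}$ in $\epsilon_*\cO_\Gamma$, and $A=\epsilon_*\rho^*\cO(1)$.
\item The divisor $Z_i\subset Y_i\times P$ and the bundle $\omega_{\Gamma/P}|_{Z_i}$ are defined over $\cL_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
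Let $I_i=(g_1,g_2)$ and $L=Y_i\times P$. Write the local equations of $D$ as $f_s=c_{s1}g_1+c_{s2}g_2$ for $s=1,2$. On $L$, the matrix $(c_{st})$ represents the natural map
\[J:(E^\vee\boxtimes\cO(-1))|_L\longrightarrow I_L/I_L^2.\]
Since $y_i$ is ordinary, $J$ is nonzero at every point of $y_i\times P$. Its determinant is not identically zero there, because a pencil of singular $2\times2$ matrices has a common kernel or a common image.

Working locally, we may suppose that $c_{11}$ is a unit. With $q=\det(c_{st})$, we get
\[L=V(f_1,g_2),\quad D=V(f_1,qg_2),\quad\Gamma=V(f_1,q),\quad Z_i=V(f_1,g_2,q).\]
Indeed, $V(f_1,q)$ is a local complete intersection with no component in $L$, so it is the closure of $D\setminus L$. This proves (1) and gives an exact sequence
\[0\to\cO_D\to\cO_\Gamma\oplus\cO_L\to\cO_{Z_i}\to0.\]
Push forward this sequence and its twist by $\cO(1)$. Using \eqref{koszul} and the isomorphism $U^\vee\otimes\cO_{Y_i}\cong H^0(\cO_{Z_i}(1))$, we obtain (2).

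Finally, $Z_i=\{\det J=0\}$, and adjunction gives
\[\omega_{\Gamma/P}|_{Z_i}=\operatorname{coker}J\otimes\omega_S\otimes\det E\otimes\cO(2).\]
All these data are functorial in the jets, since $\fm^8\subset I_i^2$.
\end{proof}

\begin{lemma}\label{triple}
Let $y$ be the nonordinary point in case II. Then $C$ has multiplicity $3$ at $y$. Let $Z_0\subset\Gamma$ be the exceptional Cartier divisor, which has degree $3$.
\begin{enumerate}
\item In case IIa, $k=3$ and $Z_0$ is the fiber of $\rho$ over a point $\lambda_0\in P$. In case IIb, $k=2$ and $\rho$ embeds $Z_0$ in $P$.
\item Near $y$, the curve $C$ is determined by $\Gamma$, $Z_0$ and the plane $\fm/\fm^2\subset H^0(\cO_{Z_0}(-Z_0))$.
\item The contributions of $y$ to $\epsilon_*\cO_\Gamma/\cO_C$ and $\epsilon_*\rho^*\cO(1)/A$ are extensions of local bundles on $X$. The map $Z_0\to P$ is defined over $\cL_X$.
\end{enumerate}
\end{lemma}

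\begin{proof}
In case IIa, we can choose coordinates, a frame of $E$ and a basis of $U$ such that $s_1=(u,v)$ and $s_2=(Q_1,Q_2)+\cdots$, with quadratic forms $Q_1,Q_2$. The zero scheme of $s_2$ has length $7$ and contains $Y\setminus y$. Its length at $y$ is thus at most $4$, which forces $Q_1$ and $Q_2$ to be coprime. In particular the cubic $uQ_2-vQ_1$ is nonzero.

On the blowup, the entries of $s_1$ generate $\fm\cO_\Gamma$ and those of $s_2$ generate $\fm^2\cO_\Gamma$. Hence the function $s_2/s_1$ is a local equation of $Z_0$. A general section has length one at $y$, so $k=3$ and $Z_0$ is a whole fiber.

In case IIb, we can write $s_1=(u,Q_1+\cdots)$ and $s_2=(v,Q_2+\cdots)$. The vanishing of $uQ_2-vQ_1$ is a further condition of codimension $4$, so it does not occur. The map $\rho=[-v:u]$ identifies the exceptional line with $P$. A general section has length two at $y$, so $k=2$. This proves (1).

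For any plane curve singularity of multiplicity three we have $\fm^2\cO_C=\epsilon_*\cO_\Gamma(-2Z_0)$. This gives (2). It also shows that $\epsilon_*\cO_\Gamma/\cO_C$ has the graded pieces
\[H^0(\cO_{Z_0})/\CC\qquad\text{and}\qquad H^0(\cO_{Z_0}(-Z_0))/(\fm/\fm^2)\]
at $y$. These are determined by the tangent cone. The formulas above show that $Z_0\to P$ is determined by the linear part of $\mu$.

Together with Lemma \ref{ordinary}, this gives $p_a(\Gamma)=5$. Since $\chi(A)=-3$, the quotient $\epsilon_*\rho^*\cO(1)/A$ has length $k-1$. It surjects onto the cokernel of $U^\vee\to H^0(Z_0,\rho^*\cO(1))$, which has the same length by (1). So the two agree, and (3) follows.
\end{proof}

\begin{lemma}\label{isolated}
In cases III and IV, after shrinking $B$, the ordinary points are nodes of $C$. Moreover:
\begin{enumerate}
\item In case III, $y_1$ is a $D_6$ singularity. In case IIIa we have $k=3$, and the three branches at $y_1$ lie over one point of $P$. In case IIIb we have $k=2$.
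\item In case IV, $y_1$ is an ordinary quadruple point and $k=2$.
\item Given $\Gamma$ and the ordered points over $y_1$, the singularities of the stated type are parametrized by an iterated open subset of Grassmann bundles. Its dimension is $3$ in case III and $6$ in case IV.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dim X=19$, we may assume that the jets are general in $\cL_X$. At a reduced ordinary point, $\det\mu$ then has a nondegenerate quadratic part.

In case III, write $I_1=(u,v^2)$ and give $u,v$ the weights $2,1$. One column of $\mu$ (in case a) or one row (in case b) has leading terms $u,v^2$. The other has general leading terms in $\langle uv,v^3\rangle$. The leading term of $\det\mu$ is $v$ times a general quadratic form in $u,v^2$. This is a $D_6$ singularity: it has three smooth branches, two of them simply tangent, and $\delta=4$.

In case IIIa, all sections but one, up to scalars, have zero scheme $Y_1$ near $y_1$. So $k=3$, and all three branches lie over the point of $P$ given by the remaining section. In case IIIb, a general section has length $3$ at $y_1$, so $k=2$.

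In case IV, the entries of $\mu$ begin with general quadratic forms. So $C$ has an ordinary quadruple point, a general section has length $4$ at $y_1$, and $k=2$.

For (3), the blowup of a $D_6$ singularity consists of a node and a smooth branch. Its exceptional divisor is determined by a subscheme of length two at the node, which varies in an open subset of $\PP^1$. As in Lemma \ref{triple}(2), the singularity is then given by a point of $\Gr(2,3)$.

For the quadruple point, let $\mathfrak n$ be the ideal of its four preimages in $\Gamma$, so that $\mathfrak n^3\subset\fm\cO_C$. The ideal $\fm\cO_C$ first gives a plane $\Pi\subset\mathfrak n/\mathfrak n^2$ with $\Sym^2\Pi\hookrightarrow\mathfrak n^2/\mathfrak n^3$. The preimage of $\Pi$ in $\mathfrak n/\mathfrak n^3$, taken modulo $\Sym^2\Pi$, has dimension three, and $\fm\cO_C$ is given by a plane in it. Hence the dimension is $\dim\Gr(2,4)+\dim\Gr(2,3)=6$.
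\end{proof}

Put $\widetilde X=X$ in cases I and II. In cases III and IV, let $\widetilde X\to X$ be the finite \'etale cover that orders the branches at each point of $Y$, with the two tangent branches of a $D_6$ singularity first. For each stratum we define $\cD$ as the stack of projective lines $P$ with the following data.

In cases I and II, let $Y'$ be the union of the $Y_i$ at ordinary points, and put $a=\dim\Aut Y'$. The data are a scheme isomorphic to $Y'$, with ordered components, and a relative divisor $Z'\subset Y'\times P$ of degree $2$. In case IIa we add a point $\lambda_0\in P$. In case IIb we add a divisor $Z_0\subset P$ of degree $3$. We take $Z=Z'\sqcup Z_0$ in case IIb, and $Z=Z'$ otherwise.

In cases III and IV, $Z$ is the reduced ordered set of branches, and the data are its images in $P$. In case IIIa the three branches at $y_1$ are required to have the same image.

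Let $\cH'\to\cH$ parametrize the remaining gluing data of Lemmas \ref{triple}(2) and \ref{isolated}(3), and let $e$ be its relative dimension. Thus $\cH'=\cH$ in case I. In case II, $\cH'$ is a $\Gr(2,3)$-bundle over the open substack where $Z_0$ is Cartier. The invariants are as follows.
\[
\begin{array}{c|ccc|cc|c}
\text{case}&k&h&m&\dim\cD&e&\dim X\\ \hline
\mathrm{I}&3&7&8&5-a&0&23-a\\
\mathrm{IIa}&3&5&6&4-a&2&20-a\\
\mathrm{IIb}&2&5&9&6-a&2&20-a\\
\mathrm{IIIa}&3&5&7&2&3&19\\
\mathrm{IIIb}&2&5&7&4&3&19\\
\mathrm{IV}&2&4&6&3&6&19
\end{array}
\]
The last column comes from Section \ref{sec2}. It uses that $a=4-\ell$ if $Y$ is curvilinear, and that $a=4$ if $I_1=(u^2,v^2)$. In every row, the inequality of Lemma \ref{covers} holds with $m+4$ in place of $m$.

\begin{proposition}\label{open}
The morphism $\widetilde X\to\cH'$ is an open embedding.
\end{proposition}

\begin{proof}
Both sides are smooth. By Lemma \ref{covers} and the table, both have dimension $\dim\cD+2h+2k-2+e$.

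By Lemmas \ref{ordinary}--\ref{isolated}, the image of a point of $\widetilde X$ determines the abstract curve $C$, the map $\varphi$ and the orderings. By Lemma \ref{torelli}(2), it determines $(S,C,\varphi)$, and hence $(E,U,Y)$. An automorphism of the image point induces one of $C$, which is trivial by the same lemma. It is then trivial on $\Gamma$, $P$, $Z$ and $Y'$.

So the morphism is injective, and its image has trivial stabilizers. A quasi-finite morphism between smooth spaces of the same dimension is flat. In characteristic zero, an injective one is therefore an open embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Let $X_r$ and $\widetilde X_r$ be the base changes of $\Sigma_{\nu,r}$ to $X$ and $\widetilde X$. A class on $\cL_X$ extends to its closure in $\cL_\nu$, and flat pullback commutes with pushforward. By Theorem \ref{strata} and the localization sequence, it suffices to prove the theorem for each $X_r$.

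Apply Lemma \ref{covers} to the $r$-th fiber power of $P$ over $\cD$, adding $r$ disjoint reduced points to $Z$. This is allowed since $r\le4$. By Proposition \ref{open}, $\widetilde X_r$ is open in the base change of the resulting stack to $\cH'$. Hence $\CH^*(\widetilde X_r)$ is generated as a ring by:
\begin{enumerate}
\item the classes $\zeta_i$ and $c_1(\omega_{\Gamma/P}|_{x_i})$;
\item pullbacks from $\cD^+$;
\item the Chern classes of $H^\bullet(\Gamma,\cO)$ and $H^\bullet(\Gamma,\rho^*\cO(1))$;
\item the Chern classes of the universal subbundles in the tower $\cH'\to\cH$.
\end{enumerate}
If $k=2$, the proof of Lemma \ref{covers} shows that pullbacks from $\cD$ suffice in (2). Over $K$, adjunction gives $c_1(\omega_{\Gamma/P}|_{x_i})=c_1(\cE_{x_i})+2\zeta_i$.

In cases III and IV, a nonempty $\widetilde X$ is irreducible of dimension $19$, so $\widetilde X_K$ has at most one point. The classes (2)--(4) come from $\widetilde X$, and thus vanish over $K$ in positive codimension. Pushing forward, we find that $\CH_*((X_r)_K)$ is spanned by polynomials in the classes (1) times the fundamental class. The fundamental class is local.

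In cases I and II, the local classes form a ring because $\cL_X$ is smooth. The classes (2) are local by Lemmas \ref{ordinary}(3) and \ref{triple}(3). The classes (4) are those of $\fm/\fm^2$, so they are local too.

By Lemmas \ref{ordinary}(2) and \ref{triple}(3), the two classes $H^\bullet$ in (3) differ by local bundles from
\begin{align*}
H^\bullet(C,\cO)&=H^\bullet(S,\cO)-\det U\otimes H^\bullet(S,\det E^\vee),\\
H^\bullet(C,A)&=U^\vee\otimes H^\bullet(S,\cO)-H^\bullet(S,E^\vee).
\end{align*}
Here $U$ is local and $H^\bullet(S,\cO)$ is trivial over $K$. The normalization of $\cO(1)$ in Lemma \ref{covers} differs from the present one only by a square root of $\det U$. This proves the theorem.
\end{proof}

\section{Proof of the generalized Franchetta conjecture for the first four powers}\label{sec4}

In this section all varieties are taken over $K$, and we omit the subscript. Chow groups over $K$ inject into those over $\overline K\cong\CC$, so we may check there that a class is tautological.

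The rings $R^*(S^n)$ consist of classes that extend to $\cS^n$. By specialization, Theorem \ref{main} follows from the equality
\begin{equation}\label{goal}
\CH^*(S^n)=R^*(S^n)\qquad(n\le4).
\end{equation}

We need two lemmas on pushforwards. Fu and Vial \cite[Theorem 1 and its proof]{FuV} show that the component of $c_2(\cE)$ between the transcendental motives of $M$ and $S$ extends, up to sign, to an isomorphism $\mathfrak h(M)\cong\mathfrak h(S)$ of Frobenius algebra objects. In particular we obtain ring isomorphisms $\CH^*(M\times S^m)\cong\CH^*(S^{m+1})$ over $\overline K$. They commute with pullback and pushforward along projections, and they preserve divisors and Beauville--Voisin classes. Let $R^*(M\times S^m)$ be the ring corresponding to $R^*(S^{m+1})$.

\begin{lemma}\label{FM}
The Chern classes of $\cE$ lie in $R^*(M\times S)$. The Chern classes of $H^0(E)$, $H^\bullet(S,E^\vee)$ and $H^\bullet(S,\det E^\vee)$ lie in $R^*(M)$.
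\end{lemma}

\begin{proof}
The claim for $c_1(\cE)$ is clear. The transcendental component of $c_2(\cE)$ corresponds, up to sign, to the transcendental projector of $S$, which is tautological.

The other Chow--K\"unneth components are a product of divisors and the pullbacks of the two zero-cycles $c_2(\cE)|_{o_M\times S}$ and $c_2(\cE)|_{M\times o_S}$. These zero-cycles are multiples of $o_S$ and $o_M$, because derived equivalences of K3 surfaces preserve the Beauville--Voisin ring \cite{Huy10,Voi15}. The second assertion follows by Grothendieck--Riemann--Roch.
\end{proof}

Let $W_\nu^\circ\subset S^{[4]}\times\Conf_\ell$ be the variety of subschemes with length $\nu_i$ at $y_i$. Let $W_\nu$ be its closure in $S^{[4]}\times S^\ell$, which is irreducible of dimension $4+\ell$. Write $P^r$ for the $r$-th fiber power of $P$ over $\cG$.

A class on $P^r\times W_\nu\times S^r$ is called \emph{universal} if it is a polynomial in classes from $R^*(M\times S^{\ell+r})$, the $\zeta_i$, and the Chern classes of $U$, $\cE^{[4]}$ and $\cO^{[4]}$.

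\begin{lemma}\label{push}
Let $\tau$ be universal and $\gamma\in\CH_*(W_\nu)$. Suppose that $\gamma=[W_\nu]$, or that \eqref{goal} holds for $n=\ell$. Then the pushforward of $\tau\cap([P^r]\times\gamma\times[S^r])$ to $S^{\ell+r}$ is tautological.
\end{lemma}

\begin{proof}
Integration along $P^r\to\cG\to M$ replaces the $\zeta_i$ and the Chern classes of $U$ by Chern classes of $H^0(E)$. These lie in $R^*(M)$.

Let $\mathcal I$ be the universal ideal sheaf on $S^{[4]}\times S$. By Grothendieck--Riemann--Roch, each component of $\operatorname{ch}(\cE^{[4]})$ or $\operatorname{ch}(\cO^{[4]})$ is an integral over one more copy of $S$. The integrand is a polynomial in the Chern classes of $\mathcal I$ and classes from $R^*(M\times S)$.

After integrating over $M$, we are reduced to the following claim. Let $\beta$ be a monomial in the Chern classes of the $m$ pullbacks of $\mathcal I$ to $S^{[4]}\times S^m$. Then $\beta\cap(\gamma\times[S^m])$ pushes forward into $R^*(S^{\ell+m})$.

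For $\gamma=[W_\nu]$, this claim is \cite[Proposition 2.6]{Voi08}.

For general $\gamma$, note that the positive degree Chern classes of $\mathcal I$ are localized on the universal subscheme. On $W_\nu\times S$, the support of this subscheme is the union of the graphs of $y_1,\dots,y_\ell$. So $\beta\cap(\gamma\times[S^m])$ is a sum of classes of the form $\gamma'\times[S^{m'}]$, embedded by setting each of the other coordinates equal to some $y_i$. Here $\gamma'\in\CH_*(W_\nu)$ is defined over $K$. Its pushforward to $S^\ell$ is tautological by hypothesis, and the claim follows.
\end{proof}

Let $\overline\Sigma_\nu\subset\cG\times W_\nu$ be the preimage of $\Sigma$. Let $\overline\Sigma_{\nu,r}$ be the $r$-th fiber power of $D$ over it. This is a projective scheme containing $\Sigma_{\nu,r}$ as an open subset. It is cut out in $P^r\times W_\nu\times S^r$ by a section $s$ of
\begin{equation}\label{bundle}
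(U^\vee\otimes\cE^{[4]})\oplus\bigoplus_{i=1}^r\cE_{x_i}\otimes\cO_i(1).
\end{equation}
For $\gamma\in\CH_*(W_\nu)$, write $s^!\gamma\in\CH_*(\overline\Sigma_{\nu,r})$ for the refined Gysin pullback of $[P^r]\times\gamma\times[S^r]$.

Let $\cC^n$ be the $n$-th fiber power of the curve $C$ over $\Sigma$. Consider a list of length $n$ with entries among $y_1,\dots,y_\ell,x_1,\dots,x_r$, in which every $x_i$ appears. Each such list defines a proper morphism $\iota:\overline\Sigma_{\nu,r}\to\cC^n$.

\begin{proposition}\label{span}
For $n\le4$, the group $\CH_*(\cC^n)$ is spanned by the classes $\iota_*(\tau\cap s^!\gamma)$, where $\tau$ is universal, $\gamma\in\CH_*(W_\nu)$, and $\gamma=[W_\nu]$ whenever $\ell\ge3$.
\end{proposition}

\begin{proof}
Filter $\cC^n$ by the closed subsets $\cC^n_{\le N}$ where the support of $Y$ and the $n$ marked points together comprise at most $N$ distinct points. If $\ell+r=N$, then $\iota$ lands in $\cC^n_{\le N}$, and the preimage of $\cC^n_{\le N}\setminus\cC^n_{\le N-1}$ is $\Sigma_{\nu,r}$. These preimages jointly cover that difference by proper maps. By induction on $N$, it suffices to show that the classes $\tau\cap s^!\gamma$ restrict to a spanning set of $\CH_*(\Sigma_{\nu,r})$.

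The stack $\cL_\nu$ is the quotient of a vector bundle over $\Hilb_\nu$, and only the factor $(\Aut\Lambda)^\ell$ of the group acts nontrivially on $\Hilb_\nu$. So local classes are spanned by flat pullbacks from $[\Hilb_\nu/(\Aut\Lambda)^\ell]$, multiplied by Chern classes of $U$ and the $\cE_{y_i}$.

Take a class on $[\Hilb_\nu/(\Aut\Lambda)^\ell]$, pull it back to $W_\nu^\circ$, and extend it to a class $\gamma$ on $W_\nu$. The zero scheme $\Sigma_{\nu,r}$ is flat over this quotient stack, of the expected relative dimension. Hence $s^!\gamma$ restricts on $\Sigma_{\nu,r}$ to the flat pullback of the original class. Theorem \ref{generation} and Lemma \ref{FM} now give the spanning statement.

If $\ell\ge3$, then $\Hilb_\nu$ is a point or $\PP^1$. Its equivariant Chow ring is generated by the Chern classes of the tangent spaces at the $y_i$ and by $c_1(\cO^{[4]})$. These are universal, so we may take $\gamma=[W_\nu]$.
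\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta$ be the hyperplane class of $|H|$. On $\cG\times S$ we have $\eta+H=c_1(\cE)-c_1(U)$, so $\eta$ is universal.

By Proposition \ref{four}, the four-dimensional cycle $[\Sigma]$ pushes forward to $d\eta^7$ in $|H|$, with $d>0$. So $[\cC^n]$ pushes forward to $d\eta^7\prod_{i=1}^n(\eta+H_i)$ in $|H|\times S^n$. If $\pi:\cC^n\to S^n$ is the projection, every $z\in\CH^*(S^n)$ therefore satisfies
\[d\,z=\pi_*\big(\eta^{4-n}\cdot\pi^*z\cap[\cC^n]\big).\]
By Proposition \ref{span}, it remains to show that the classes
\begin{equation}\label{last}
\pi_*\iota_*\big(\eta^{4-n}\tau\cap s^!\gamma\big)
\end{equation}
are tautological.

The top Chern class of \eqref{bundle} is universal. Also, $\pi\circ\iota$ factors through $S^{\ell+r}$, followed by a projection and a diagonal embedding. Hence \eqref{last} is tautological whenever Lemma \ref{push} applies. This settles all terms with $\ell\ge3$.

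Suppose first that $n=2$ and $\ell\le2$, and take $\gamma$ homogeneous. We have $\dim W_\nu\le6$. If $\dim\gamma=6$, then $\gamma$ is a multiple of $[W_\nu]$, and Lemma \ref{push} applies. Otherwise $s^!\gamma$ is the flat pullback of a class of dimension $\dim\gamma-4\le1$ on $\overline\Sigma_\nu$, so $\eta^2$ annihilates it. This proves \eqref{goal} for $n=2$, and hence for $n=1$.

Now let $n=3$ or $4$. By what we have just shown, Lemma \ref{push} applies to every $\gamma$ when $\ell\le2$. Thus all classes \eqref{last} are tautological, and \eqref{goal} follows. Injectivity of the cycle class map is property (2) of the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorems 1.1 and 4.1]{FLV2}, the motive of such a moduli space of dimension $2m$ is a direct summand of a sum of Tate twists of $\mathfrak h(S^m)$, through generically defined correspondences. Taking products, we get an injection from the Chow group of a general fiber into a sum of copies of $\CH^*(S^n)$ with $n\le4$. It preserves generically defined classes and homologically trivial classes. The corollary follows from Theorem \ref{main} and specialization.
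\end{proof}

\end{document}
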